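\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem{thm-intro}{Theorem}
\newtheorem{question-intro}[thm-intro]{Question}
\newtheorem{cor-intro}[thm-intro]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Lucchesi--Younger for nested classes of dicuts]{The Lucchesi--Younger theorem for nested classes of dicuts in infinite digraphs}
\author{Claude}
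\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lucchesi and Younger, every finite weakly connected digraph has a set of disjoint dicuts from each of which one edge can be selected so that the selected edges meet all dicuts. Gollin and Heuer asked for which classes of finite dibonds of an infinite digraph this structural duality survives.

We prove it for every nested class of finite dicuts, in weakly connected digraphs of any cardinality and with arbitrary integer capacities. An edge may lie in infinitely many dicuts of the class, so the statement is not a consequence of the usual compactness argument. As an application we obtain integral complementary slackness for infinite network matrices with finite rows.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dicut} of a digraph is a non-empty cut whose edges all point towards the same side. A \emph{dibond} is a minimal dicut, and a \emph{dijoin} is an edge set that meets all dicuts. Lucchesi and Younger~\cite{LY} showed that a smallest dijoin of a finite weakly connected digraph is exactly as large as a largest set of disjoint dicuts. Exchanging the roles of dicuts and dijoins gives Woodall's conjecture~\cite{woodall}; see~\cite{CLR} for an approximate version.

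For infinite graphs, an equality of two cardinals says little. The informative form of a min-max theorem asks for a packing together with a cover that consists of one element from each member of the packing. K\H{o}nig's theorem and Menger's theorem hold in this form, by results of Aharoni~\cite{aharoni} and of Aharoni and Berger~\cite{AB}.

Accordingly, for a class~$\fB$ of finite dicuts of a digraph, call~$(F,\mathcal{B})$ a \emph{$\fB$-optimal pair} if $\mathcal{B} \subseteq \fB$ is a set of disjoint dicuts, $F$ consists of exactly one edge from each member of~$\mathcal{B}$, and $F$ meets every member of~$\fB$. Heuer conjectured that such a pair always exists for the class of all finite dibonds, and Gollin and Heuer placed this conjecture within the following problem.

\begin{question-intro}[\cite{GH}]\label{q:main}
For which weakly connected digraphs and which classes~$\fB$ of finite dibonds is there a $\fB$-optimal pair?
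\end{question-intro}

For the class of all finite dibonds they gave a positive answer in several cases~\cite{GH}: if the number of disjoint finite dicuts is bounded, if each edge lies in only finitely many finite dibonds, if there is no infinite dibond, and if there is no ray. These results are lifted from the finite theorem by compactness. For general hypergraphs one cannot expect much. Hollom and Randall Shaw~\cite{HRS} constructed a $3$-uniform hypergraph that does not even have a strongly maximal matching.

\medskip

Two dicuts are \emph{nested} if a side of one is contained in a side of the other, and a class is \emph{nested} if any two of its members are. Nested classes are the basic case of both min-max problems, since uncrossing reduces the finite Lucchesi--Younger theorem to them~\cite{EG}. Gollin, Heuer and Stavropoulos~\cite{GHS} proved that every nested class of finite dicuts satisfies the analogue of Woodall's conjecture, in finite and infinite digraphs alike. We answer Question~\ref{q:main} for the same classes.

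\begin{thm-intro}\label{thm:main}
Let~$D$ be a weakly connected digraph and let~$\fB$ be a nested class of finite dicuts of~$D$. Then~$D$ has a $\fB$-optimal pair.
\end{thm-intro}

In fact we prove a version with capacities. Let $\N=\{0,1,2,\dots\}$.

\begin{thm-intro}\label{thm:cap}
Let~$D$ be a weakly connected digraph, let $c\colon E(D)\to\N$, and let~$\fB$ be a nested class of finite dicuts of~$D$. Then there are $F\subseteq E(D)$ and $y\colon\fB\to\N$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $F$ meets every $B\in\fB$, and $|F\cap B|=1$ whenever $y(B)>0$;
\item $\sum_{B\ni e}y(B)\le c(e)$ for every edge~$e$, with equality whenever $e\in F$.
\end{enumerate}
\end{thm-intro}

Theorem~\ref{thm:main} is the case $c\equiv1$. The finiteness of the dicuts cannot be dropped (Example~\ref{ex:infinite}).

For Woodall's problem, the step from finite to infinite digraphs is a compactness argument~\cite{GHS}. Here that step is the whole difficulty. If an edge lies in infinitely many members of~$\fB$, then the dicut through it in a sequence of finite solutions can move off to infinity, and the equality in~(ii) is lost in the limit (Example~\ref{ex:escape}). We overcome this in two stages. For classes in which each dicut encloses only finitely many others, we give an order of local improvements under which no dicut moves off. We then cut an arbitrary class into a tree of such classes. This tree may have infinite branches, so it cannot be processed from the leaves. Instead, we find a consistent description of all its pieces at once by a fixed-point argument.

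Theorem~\ref{thm:cap} has the following consequence, which is the integral duality theorem for network matrices with finite rows. A \emph{route} in an oriented tree is a directed path with at least one edge, a directed ray (towards or away from its first vertex), or a directed double ray.

\begin{cor-intro}\label{cor:tree}
Let~$T$ be an oriented tree, let~$\mathcal{P}$ be a family of routes in~$T$ such that every edge of~$T$ lies on at least one but only finitely many of them, and let $c\colon\mathcal{P}\to\N$. Then there are a subfamily~$\mathcal{Q}$ covering~$E(T)$ and a map $y\colon E(T)\to\N$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item every edge~$t$ with $y(t)>0$ lies on exactly one member of~$\mathcal{Q}$;
\item $\sum_{t\in E(P)}y(t)\le c(P)$ for every $P\in\mathcal{P}$, with equality whenever $P\in\mathcal{Q}$.
\end{enumerate}
\end{cor-intro}

Our results fall short of Heuer's conjecture itself, since finite dibonds can cross and our proof uses nestedness throughout. They also give nothing new on Woodall's conjecture for finite digraphs.

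\medskip

Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:improve} reduces Theorem~\ref{thm:cap} to finding, for countable classes, a packing that no finite change improves. We find such packings for shallow classes in Section~\ref{sec:shallow} and for all nested classes in Section~\ref{sec:general}. Section~\ref{sec:trees} contains the proof of Corollary~\ref{cor:tree} and an example with infinite dicuts.

\section{Preliminaries}\label{sec:prelims}

\subsection{Digraphs}

Throughout, $D$ is a weakly connected digraph, possibly with parallel edges. Paths in~$D$ are paths of its underlying multigraph. The side of a dicut that contains the heads of its edges is its \emph{in-shore}. As~$D$ is weakly connected, a dicut determines its sides.

Given a vertex~$r$, called the \emph{root}, let~$S(B)$ denote the side of the dicut~$B$ that does not contain~$r$. An edge lies in~$B$ if and only if exactly one of its ends lies in~$S(B)$. We set $s(B)=1$ if~$S(B)$ is the in-shore and $s(B)=-1$ otherwise. We write $B\le B'$ if $S(B)\subseteq S(B')$, and then say that~$B$ is \emph{below}~$B'$ and~$B'$ is \emph{above}~$B$.

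If~$B$ and~$B'$ are nested, then~$S(B)$ and~$S(B')$ are disjoint or comparable. In particular,
\begin{equation}\label{eq:inside}
\text{if some edge of~$B$ has both ends in~$S(B')$, then $B\le B'$.}
\end{equation}

\subsection{Packings}

A \emph{capacity} is a map $c\colon E(D)\to\N$, and $c(K)$ denotes its sum over a finite edge set~$K$. Let~$\fB$ be a class of finite dicuts. The \emph{load} of $y\colon\fB\to\N$ on an edge~$e$ is
\[
\ell_y(e):=\sum_{e\in B\in\fB}y(B).
\]
We call~$y$ a \emph{$c$-packing of~$\fB$} if $\ell_y\le c$. Packings of subclasses are extended by zero.

A \emph{variation} of~$y$ is a map $y'\colon\fB\to\N$ that differs from~$y$ at only finitely many dicuts. Its \emph{gain} over~$y$ is $\sum_B(y'(B)-y(B))$. An \emph{improvement} of a $c$-packing is a variation of positive gain that is again a $c$-packing. A $c$-packing with no improvement is \emph{unimprovable}.

We use the finite case in the following form. The edge sets of a nested class of dicuts form a balanced hypergraph~\cite[Lemma~4.5]{GHS}, so this is a special case of the theorem of Fulkerson, Hoffman and Oppenheim~\cite{FHO} on balanced matrices. It is also contained in the theorem of Edmonds and Giles~\cite{EG}.

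\begin{theorem}\label{thm:finite}
Let~$\fC$ be a finite nested class of finite dicuts and let~$c$ be a capacity. Then the maximum of $\sum_{B\in\fC}y(B)$ over all $c$-packings~$y$ of~$\fC$ equals the minimum of~$c(F)$ over all sets $F\subseteq\bigcup\fC$ that meet every member of~$\fC$.
\end{theorem}

\section{On unimprovable packings}\label{sec:improve}

Once the packing is chosen well, compactness provides the cover.

\begin{lemma}\label{lem:duality}
If~$y$ is an unimprovable $c$-packing of a nested class~$\fB$ of finite dicuts, then there is a set~$F$ such that~$F$ and~$y$ are as in Theorem~\ref{thm:cap}.
\end{lemma}

\begin{proof}
Let~$E^*$ be the set of edges~$e$ with $\ell_y(e)=c(e)$. For a finite $\fC\subseteq\fB$, obtain~$c'$ from~$c$ by subtracting the load that~$y$ places through dicuts outside~$\fC$. The restriction of~$y$ to~$\fC$ is a maximum $c'$-packing of~$\fC$. Theorem~\ref{thm:finite} gives a set~$F_\fC$ that meets every member of~$\fC$ and satisfies
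\[
\sum_{B\in\fC}y(B)\le\sum_{B\in\fC}y(B)\,|F_\fC\cap B|\le c'(F_\fC)=\sum_{B\in\fC}y(B).
\]
Equality holds throughout. So $F_\fC\subseteq E^*$, and $|F_\fC\cap B|=1$ for all $B\in\fC$ with $y(B)>0$.

For each single~$B$, condition~(i) of Theorem~\ref{thm:cap} concerns only finitely many edges. By compactness of $\{0,1\}^{E^*}$, some $F\subseteq E^*$ satisfies it for all $B\in\fB$.
\end{proof}

The next two lemmas give unimprovable packings in easy cases. They do not need nestedness.

\begin{lemma}\label{lem:locfin}
Let~$\fB$ be a countable class of finite dicuts such that each edge lies in only finitely many of them. Then~$\fB$ has an unimprovable $c$-packing for every capacity~$c$.
\end{lemma}

\begin{proof}
Enumerate~$\fB$ and let~$y_n$ be a maximum $c$-packing of its first~$n$ members. For each~$B$ the values~$y_n(B)$ are bounded, so along a subsequence~$y_n$ converges pointwise to some~$y$. Along this subsequence the load on each edge is eventually~$\ell_y(e)$, so~$y$ is a $c$-packing. If $y+\Delta$ were an improvement of~$y$, then $y_n+\Delta$ would be an improvement of~$y_n$ within the first~$n$ members for some large~$n$.
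\end{proof}

\begin{lemma}\label{lem:finitechange}
Let~$\fB$ be a class of finite dicuts, let~$K$ be a finite edge set, and let~$y$ be an unimprovable $c$-packing of the subclass of dicuts disjoint from~$K$. Then every $c$-packing of~$\fB$ that is a variation of~$y$ has gain at most~$c(K)$. One of maximum gain is an unimprovable $c$-packing of~$\fB$.
\end{lemma}

\begin{proof}
Setting such a variation to zero on all dicuts that meet~$K$ reduces its gain by at most~$c(K)$, and afterwards the gain is not positive. The second statement follows because gains add up.
\end{proof}

Lemma~\ref{lem:locfin} depends on its hypothesis in the following sense.

\begin{example}\label{ex:escape}
Take vertices $u,v_1,v_2,\dots$, an edge~$e$ from~$u$ to~$v_1$, and edges~$f_n$ from~$v_{n+1}$ to~$v_n$, all of capacity~$1$. The dicuts $B_n=\{e,f_n\}$ are nested. Using only~$B_n$ gives a maximum packing of $\{B_1,\dots,B_n\}$. These packings converge to the zero packing, which can be improved.
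\end{example}

Finally, we prepare a reduction to countable classes. A related reduction for the class of all finite dibonds is given in~\cite{GH}.

\begin{lemma}\label{lem:countable}
Each edge lies in only countably many members of a nested class of finite dicuts.
\end{lemma}

\begin{proof}
Suppose that an edge~$e$ lies in uncountably many members. Their in-shores all contain the head of~$e$ and miss its tail, so they form a chain. By the $\Delta$-system lemma~\cite{jech}, there are an edge set~$\Delta$ and an uncountable set~$\fC$ of these members, all different from~$\Delta$, any two of which intersect exactly in~$\Delta$.

Only countably many elements of a chain have finitely many predecessors or finitely many successors. Hence we can choose $B\in\fC$ such that infinitely many members of~$\fC$ have a smaller in-shore and infinitely many have a larger one. Let~$v$ be the head of an edge in $B\setminus\Delta$. This edge lies in no other member of~$\fC$, so~$v$ lies in none of the smaller in-shores. It lies in all the larger ones.

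Let~$P$ be a shortest path from~$v$ to an end~$z$ of an edge in~$\Delta$. Then~$P$ contains no edge of~$\Delta$. The vertex~$z$ lies either in all in-shores of members of~$\fC$ or in none. In both cases~$P$ meets infinitely many members of~$\fC$. This is impossible, because they are disjoint outside~$\Delta$.
\end{proof}

\section{Shallow classes}\label{sec:shallow}

We call a nested class of finite dicuts \emph{shallow} if, for some root~$r$, each member has only finitely many members below it. The aim of this section is the following theorem.

\begin{theorem}\label{thm:shallow}
Every countable shallow class has an unimprovable $c$-packing for every capacity~$c$.
\end{theorem}

For the rest of this section we fix such a class~$\fM$, a corresponding root~$r$, and a capacity~$c$.

\subsection{Potentials}

We describe packings by potentials, as is usual for finite network matrices. Lemma~\ref{lem:levels} below is the standard decomposition into level sets from discrete convex analysis~\cite{murota}.

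Let~$*$ be a new symbol. The members above a given member~$B$ form a chain that is finite or of order type~$\omega$. Let~$B^\uparrow$ be the least member strictly above~$B$, or~$*$ if there is none. For a vertex~$v$, let~$B_v$ be the least member with $v\in S(B_v)$, or~$*$ if there is none.

The \emph{potential} of a $c$-packing~$y$ is the map $\pi\colon\fM\cup\{*\}\to\mathbb{Z}$ given by
\[
\pi(*):=0\qquad\text{and}\qquad\pi(B):=\sum_{B'\ge B}s(B')\,y(B').
\]
Fix a path~$P$ from~$S(B)$ to~$r$. Every $B'\ge B$ contains an edge of~$P$. So the sum has only finitely many non-zero terms, and
\begin{equation}\label{eq:bound}
|\pi(B)|\le c(E(P)),
\end{equation}
a bound that does not depend on~$y$.

We have $y(B)=s(B)(\pi(B)-\pi(B^\uparrow))$, and an edge from~$u$ to~$v$ has load $\pi(B_v)-\pi(B_u)$. Thus a map $\pi\colon\fM\cup\{*\}\to\mathbb{Z}$ with $\pi(*)=0$ is the potential of a $c$-packing if and only if
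\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $s(B)(\pi(B)-\pi(B^\uparrow))\ge0$ for every $B\in\fM$;
\item\label{P2} $\pi(B_v)-\pi(B_u)\le c(e)$ for every edge~$e$, where~$u$ is its tail and~$v$ its head;
\item\label{P3} for every $B\in\fM$, the map~$\pi$ vanishes on all but finitely many members above~$B$.
\end{enumerate}
We simply call such a map a \emph{potential}.

Since~$\fM$ is shallow, one packing is a variation of another if and only if their potentials differ by a finitely supported map~$g$. The gain is then $\sum_Ba(B)g(B)$, where
\[
a(B):=s(B)-\sum_{B'\,:\,B'^\uparrow=B}s(B').
\]
For a finite set $X\subseteq\fM$, let $a(X):=\sum_{B\in X}a(B)$ and let~$\one_X$ be the indicator function of~$X$. We call~$X$ \emph{raisable} for a potential~$\pi$ if $\pi+\one_X$ is a potential, and \emph{lowerable} if $\pi-\one_X$ is a potential.

Both properties depend on only finitely many values of~$\pi$. Indeed, only finitely many of the inequalities~\ref{P1} involve a member of~$X$. If $B_u\ne B_v$ and one of them lies in~$X$, then an edge between~$u$ and~$v$ lies in one of the finitely many dicuts below a member of~$X$. So only finitely many of the inequalities~\ref{P2} matter as well.

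\begin{lemma}\label{lem:levels}
Let~$\pi$ and $\pi+g$ be potentials, where~$g$ is finitely supported. Then for every integer $t\ge1$ the set $\{g\ge t\}$ is raisable and the set $\{g\le-t\}$ is lowerable for~$\pi$.

In particular, the packing with potential~$\pi$ is unimprovable if $a(X)\le0$ for every raisable set~$X$ and $a(Z)\ge0$ for every lowerable set~$Z$.
\end{lemma}

\begin{proof}
Each inequality in~\ref{P1} and~\ref{P2} has the form $\pi(p)-\pi(q)\le k$ with an integer~$k$. Raising $\{g\ge t\}$ or lowering $\{g\le-t\}$ increases the left-hand side by at most~$1$, and it does so only if $g(p)>g(q)$. In that case $\pi(p)-\pi(q)\le k-1$, because $\pi+g$ satisfies the inequality. Condition~\ref{P3} is not affected by finite changes.

The second statement follows from $g=\sum_{t\ge1}\bigl(\one_{\{g\ge t\}}-\one_{\{g\le-t\}}\bigr)$.
\end{proof}

\subsection{A starting point}

Having a common upper bound in~$\fM$ is an equivalence relation on~$\fM$. We call its classes \emph{branches}. For a branch~$\fP$ let $V(\fP):=\bigcup_{B\in\fP}S(B)$. These vertex sets are pairwise disjoint.

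An edge is \emph{external} for~$\fP$ if exactly one of its ends lies in~$V(\fP)$. Every branch has an external edge, since~$D$ is weakly connected and $r\notin V(\fP)$. If~$v$ is the end in~$V(\fP)$ of an external edge, then this edge lies in every member above~$B_v$. Hence any two external edges lie in a common dicut of~$\fP$, and so either all of them enter~$V(\fP)$ or all of them leave it. We call~$\fP$ \emph{positive} in the first case and \emph{negative} in the second.

For each branch~$\fP$ fix an external edge~$e_\fP$, with end~$v$ in~$V(\fP)$, and put $B_\fP:=B_v$. The \emph{spine} of~$\fP$ consists of~$B_\fP$ and all members above it. All members of the spine contain~$e_\fP$. They have $s=1$ if~$\fP$ is positive and $s=-1$ if~$\fP$ is negative. For every $B\in\fP$, all but finitely many members above~$B$ lie on the spine.

\begin{lemma}\label{lem:start}
There is a potential~$\pi_0$ that vanishes on the spine of every positive branch and satisfies $a(Z)\ge0$ for every lowerable set~$Z$.
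\end{lemma}

\begin{proof}
Obtain~$\fM_0$ from~$\fM$ by deleting from each positive branch all members that contain an edge external for that branch. An edge that lies in members of two different branches is external for both, and one of the two is positive. So members of~$\fM_0$ from different branches are disjoint.

Consider a branch~$\fP$. Every member containing an edge between~$u$ and~$v$ lies above~$B_u$ or above~$B_v$. Hence each edge lies in only finitely many members of~$\fP$ off the spine, and in particular in only finitely many that avoid~$e_\fP$. By Lemma~\ref{lem:locfin}, followed by Lemma~\ref{lem:finitechange} with $K=\{e_\fP\}$, the class $\fP\cap\fM_0$ has an unimprovable $c$-packing. These packings combine to an unimprovable $c$-packing~$y_0$ of~$\fM_0$. Let~$\pi_0$ be its potential as a packing of~$\fM$.

Let $B\in\fM\setminus\fM_0$. Then~$B$ contains an external edge of its positive branch. Every member above~$B$ contains this edge too, so it has $s=1$ and does not lie in~$\fM_0$. Thus $\pi_0(B)=0$. In particular, $\pi_0$ vanishes on the spines of positive branches.

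Now let~$Z$ be lowerable for~$\pi_0$, and let~$y$ be the packing with potential $\pi_0-\one_Z$. For $B\in\fM\setminus\fM_0$ we have
\[
0\le y(B)\le\sum_{B'\ge B}y(B')=\pi_0(B)-\one_Z(B)\le0.
\]
So~$y$ is a packing of~$\fM_0$. Its gain $-a(Z)$ over~$y_0$ is therefore not positive.
\end{proof}

\subsection{Raising minimal sets}

From~$\pi_0$ we only move upwards, and we always raise a minimal profitable set. This rule is familiar from the ascending auctions of Demange, Gale and Sotomayor~\cite{DGS}. Here its purpose is to stop the dicuts on a spine from moving off to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:shallow}]
Let $Y_0,Y_1,\dots$ be a sequence in which every finite subset of~$\fM$ occurs infinitely often. Starting with~$\pi_0$ from Lemma~\ref{lem:start}, we define potentials~$\pi_n$ recursively. If~$Y_n$ is raisable for~$\pi_n$ and $a(Y_n)>0$, let~$X_n$ be an inclusion-minimal subset of~$Y_n$ with these two properties. Otherwise let $X_n:=\varnothing$. Put
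\[
\pi_{n+1}:=\pi_n+\one_{X_n}\qquad\text{and}\qquad M_n:=X_0\cup\dots\cup X_{n-1}.
\]
By~\eqref{eq:bound}, each member of~$\fM$ lies in only finitely many of the sets~$X_n$. So the~$\pi_n$ converge pointwise to a map~$\pi$, which satisfies~\ref{P1} and~\ref{P2}.

Suppose that~$Z$ is lowerable for~$\pi_{n+1}$. By Lemma~\ref{lem:levels}, applied to~$\pi_n$ and $g=\one_{X_n}-\one_Z$, the set $X_n\setminus Z$ is raisable and the set $Z\setminus X_n$ is lowerable for~$\pi_n$. If~$Z$ meets~$X_n$, then $a(X_n)\ge1$, and $a(X_n\setminus Z)\le0$ by minimality. Hence
\begin{equation}\label{eq:key}
a(Z)=a(Z\setminus X_n)+a(X_n)-a(X_n\setminus Z)\ge a(Z\setminus X_n)+1
\quad\text{if }Z\cap X_n\neq\varnothing.
\end{equation}

\begin{claim}\label{cl:down}
Every set~$Z$ that is lowerable for~$\pi_n$ satisfies $a(Z)\ge0$, with strict inequality if~$Z$ meets~$M_n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:down}]
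For $n=0$ this is Lemma~\ref{lem:start}. Suppose the claim holds for~$n$, and let~$Z$ be lowerable for~$\pi_{n+1}$. If~$Z$ meets~$X_n$, then~\eqref{eq:key} gives $a(Z)\ge1$. Otherwise~$Z$ is lowerable for~$\pi_n$, and it meets~$M_{n+1}$ only if it meets~$M_n$.
\end{proof}

\begin{claim}\label{cl:spine}
If~$X_n$ contains a member of the spine of a positive branch~$\fP$, then it contains~$B_\fP$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:spine}]
Let $B\in X_n$ lie on the spine, and let~$y$ be the packing with potential~$\pi_{n+1}$. Since $\pi_{n+1}(B)>\pi_0(B)=0$, there is $B^*\ge B$ with $y(B^*)\ge1$. Let~$Z$ be the finite set consisting of~$B^*$ and all members below it. As $s(B^*)=1$, the map $\pi_{n+1}-\one_Z$ is the potential of the packing obtained from~$y$ by decreasing~$y(B^*)$ by one. So~$Z$ is lowerable for~$\pi_{n+1}$, and $a(Z)=1$.

Since $B\in Z\cap X_n$, inequality~\eqref{eq:key} yields $a(Z\setminus X_n)\le0$. By Claim~\ref{cl:down}, the set $Z\setminus X_n$ is disjoint from~$M_n$. On the other hand, all members of the spine have $s=1$, so
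\[
\pi_{n+1}(B_\fP)\ge\pi_{n+1}(B)>0=\pi_0(B_\fP).
\]
Thus $B_\fP\in M_n\cup X_n$. As $B_\fP\in Z$, it follows that $B_\fP\in X_n$.
\end{proof}

We now verify~\ref{P3} for~$\pi$. It suffices to show that~$\pi$ vanishes on all but finitely many members of each spine. For a positive branch~$\fP$, Claim~\ref{cl:spine} shows that only finitely many~$X_n$ meet the spine, because only finitely many contain~$B_\fP$. Since~$\pi_0$ vanishes on this spine, we are done in this case. On the spine of a negative branch every potential is at most~$0$. So $\pi_0\le\pi\le0$ there, and~$\pi_0$ vanishes on all but finitely many of its members. Hence~$\pi$ is a potential.

A set that is raisable or lowerable for~$\pi$ has the same property for all~$\pi_n$ with~$n$ large. So $a(Z)\ge0$ for every lowerable set~$Z$, by Claim~\ref{cl:down}. If some raisable set~$Y$ had $a(Y)>0$, then infinitely many~$X_n$ would be non-empty subsets of the finite set~$Y$, which is impossible. By Lemma~\ref{lem:levels}, the packing with potential~$\pi$ is unimprovable.
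\end{proof}

\section{Arbitrary nested classes}\label{sec:general}

In Subsections~\ref{sub:parts} and~\ref{sub:profiles} we fix a non-empty countable nested class~$\fB$ of finite dicuts, an enumeration of~$\fB$, and a capacity~$c$.

\subsection{A tree of parts}\label{sub:parts}

The \emph{interface}~$I(\fA)$ of a subclass $\fA\subseteq\fB$ is the set of edges that lie both in a member of~$\fA$ and in a member of $\fB\setminus\fA$. The other edges of $\bigcup\fA$ are \emph{private} to~$\fA$. A \emph{part} is a non-empty subclass with a finite interface.

\begin{lemma}\label{lem:split}
Every part~$\fA$ can be partitioned into a class~$\fA^\circ$, its \emph{core}, and countably many parts, its \emph{children}, such that the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{S1} The core contains the first member of~$\fA$ in the enumeration, and every member of~$\fA$ that meets~$I(\fA)$.
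\item\label{S2} The union of the core with one finite subclass of each child has an unimprovable $d$-packing for every capacity~$d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$K$ be the edge set of a finite weakly connected subdigraph of~$D$ that contains~$I(\fA)$ and the first member of~$\fA$. Take one of its vertices as the root. Let~$\fA^\circ$ consist of the members of~$\fA$ that meet~$K$. Then~\ref{S1} holds. A dicut~$B$ is disjoint from~$K$ if and only if~$S(B)$ contains no end of an edge of~$K$. Hence a member of~$\fA$ that lies below a member of $\fA\setminus\fA^\circ$ again lies in $\fA\setminus\fA^\circ$.

Enumerate $\fA\setminus\fA^\circ$ as $B_1,B_2,\dots$, and put
\[
\fA_n:=\{B\in\fA\setminus\fA^\circ : B\le B_n\text{ and }B\not\le B_i\text{ for all }i<n\}.
\]
The children are the non-empty classes among the~$\fA_n$. To see that they are parts, we show that $I(\fA_n)\subseteq B_1\cup\dots\cup B_n$.

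Suppose that an edge $e\notin B_1\cup\dots\cup B_n$ lies in some $B\in\fA_n$ and in some $B'\in\fB\setminus\fA_n$. As~$B$ is disjoint from $K\supseteq I(\fA)$, we have $B'\in\fA$. One end of~$e$ lies in $S(B)\subseteq S(B_n)$, and $e\notin B_n$, so both ends lie in~$S(B_n)$. By~\eqref{eq:inside} we get $B'\le B_n$, and hence $B'\notin\fA^\circ$. Since $B'\notin\fA_n$, there is $i<n$ with $B'\le B_i$. The same argument now shows that both ends of~$e$ lie in~$S(B_i)$ and that $B\le B_i$. This contradicts $B\in\fA_n$.

For~\ref{S2}, note that every member of~$\fA$ below a member of~$\fA_n$ lies in $\fA_1\cup\dots\cup\fA_n$. So the union of the chosen finite subclasses is shallow, and Theorem~\ref{thm:shallow} gives an unimprovable $d$-packing of it. Lemma~\ref{lem:finitechange}, applied with~$K$, lets us add the core.
\end{proof}

We apply Lemma~\ref{lem:split} to~$\fB$, whose interface is empty, then to all its children, and so on. This yields a countable rooted tree~$\mathcal{T}$ of parts. By~\ref{S1}, the $k$-th member of~$\fB$ lies in the core of a part at depth less than~$k$. So the cores of the parts in~$\mathcal{T}$ partition~$\fB$.

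The tree~$\mathcal{T}$ may have infinite branches, and a node may have infinitely many children. We will label it by means of the following lemma, in which the maps~$f_t$ need not be continuous. A two-valued version occurs in the work of Rabern, Rabern and Macauley~\cite{RRM} on semantic paradoxes.

\begin{lemma}\label{lem:fixedpoint}
For every node~$t$ of a rooted tree let~$\Lambda_t$ be a non-empty finite set, and let $f_t\colon\prod_{u}\Lambda_u\to\Lambda_t$ be a map, where~$u$ runs over the children of~$t$. Then there are $\lambda_t\in\Lambda_t$ such that $\lambda_t=f_t((\lambda_u)_u)$ for every node~$t$.
\end{lemma}

\begin{proof}
Call a family of non-empty sets $L_t\subseteq\Lambda_t$ \emph{closed} if $f_t(\prod_uL_u)\subseteq L_t$ for all~$t$. The family~$(\Lambda_t)$ is closed. Since the sets are finite, the componentwise intersection of a chain of closed families is again a closed family. By Zorn's lemma there is a minimal closed family~$(L_t)$.

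The sets $L'_t:=f_t(\prod_uL_u)$ satisfy $L'_t\subseteq L_t$, and hence $f_t(\prod_uL'_u)\subseteq L'_t$. So they form a closed family, and $L'_t=L_t$ for all~$t$ by minimality. Now choose a label from~$L_t$ for the root~$t$. Whenever a node~$t$ has received a label from~$L_t$, label its children by a preimage of that label in $\prod_uL_u$.
\end{proof}

\subsection{Models and profiles}\label{sub:profiles}

Let~$\fA$ be a part with interface~$I$. An \emph{allowance} is a map $z\colon I\to\N$ with $z\le c$ on~$I$. For a capacity~$d$, let~$d_z$ be the capacity that agrees with~$z$ on~$I$ and with~$d$ elsewhere.

A \emph{model} of~$\fA$ is a triple $(\fM,d,y^0)$, where $\fM\subseteq\fA$, where~$d$ is a capacity, and where~$y^0$ is an unimprovable $d_0$-packing of~$\fM$. It is \emph{finite} if~$\fM$ is finite. For an allowance~$z$, let~$\varphi(z)$ be the maximum gain of a $d_z$-packing of~$\fM$ that is a variation of~$y^0$. By Lemma~\ref{lem:finitechange}, this maximum exists and $0\le\varphi(z)\le c(I)$. We call~$\varphi$ the \emph{profile} of the model.

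There are only finitely many allowances, so the set~$\Lambda_\fA$ of profiles of models of~$\fA$ is finite. It is non-empty, since we may take $\fM=\varnothing$.

\begin{lemma}\label{lem:finitemodel}
Every profile in~$\Lambda_\fA$ is the profile of a finite model.
\end{lemma}

\begin{proof}
Let $(\fM,d,y^0)$ have profile~$\varphi$. For each allowance~$z$ choose a $d_z$-packing~$y^z$ that is a variation of~$y^0$ with gain~$\varphi(z)$. Let~$\fF$ be the finite set of dicuts at which some~$y^z$ differs from~$y^0$. Obtain~$d'$ from~$d$ by subtracting the load that~$y^0$ places through dicuts outside~$\fF$. This load vanishes on~$I$.

The $d'_z$-packings of~$\fF$ are therefore exactly the restrictions to~$\fF$ of those $d_z$-packings of~$\fM$ that agree with~$y^0$ outside~$\fF$. Hence~$\fF$, the capacity~$d'$ and the restriction of~$y^0$ form a finite model with profile~$\varphi$.
\end{proof}

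The next lemma says that a finite model may be replaced by any model with the same profile.

\begin{lemma}\label{lem:replace}
Let $(\fF,d,x^0)$ be a finite model and $(\fM,d',y^0)$ a model of a part~$\fA$, both with profile~$\varphi$. Let $\fC\subseteq\fB\setminus\fA$. Let~$b$ and~$b'$ be capacities that agree with~$d$ and~$d'$, respectively, on the edges private to~$\fA$, that agree with each other on all other edges, and that agree with~$c$ on~$I(\fA)$.

If $\fC\cup\fF$ has an unimprovable $b$-packing~$y$, then $\fC\cup\fM$ has an unimprovable $b'$-packing that agrees with~$y$ on~$\fC$.
\end{lemma}

\begin{proof}
For a $b$-packing~$w$ of~$\fC$, let~$z(w)$ be the allowance $c-\ell_w$ on~$I(\fA)$. No member of~$\fC$ contains an edge private to~$\fA$. So the extensions of~$w$ to $b$-packings of $\fC\cup\fF$ correspond to the $d_{z(w)}$-packings of~$\fF$. Likewise, its extensions to $b'$-packings of $\fC\cup\fM$ correspond to the $d'_{z(w)}$-packings of~$\fM$.

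Let~$w$ be the restriction of~$y$ to~$\fC$. As~$y$ is unimprovable, its restriction to~$\fF$ has gain $\varphi(z(w))$ over~$x^0$. Let~$y'$ extend~$w$ by a $d'_{z(w)}$-packing of~$\fM$ that is a variation of~$y^0$ with gain $\varphi(z(w))$.

Suppose that~$y'$ has an improvement. Let~$w'$ be its restriction to~$\fC$, and let~$\gamma$ be the gain of~$w'$ over~$w$. The restriction of the improvement to~$\fM$ has gain at most $\varphi(z(w'))$ over~$y^0$. Hence
\[
\gamma+\varphi(z(w'))-\varphi(z(w))>0.
\]
But then extending~$w'$ by a maximum $d_{z(w')}$-packing of~$\fF$ gives an improvement of~$y$.
\end{proof}

\begin{theorem}\label{thm:countable}
The class~$\fB$ has an unimprovable $c$-packing.
\end{theorem}

\begin{proof}
For each $\fA\in\mathcal{T}$ and each profile in~$\Lambda_\fA$, fix a finite model with that profile, using Lemma~\ref{lem:finitemodel}. We call it the \emph{representative} of the profile.

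Suppose that a profile is chosen for each child of a part $\fA\in\mathcal{T}$. Let~$\fM$ be the union of~$\fA^\circ$ with the classes of the corresponding representatives. Let~$d$ agree with the capacity of a child's representative on the edges private to that child, and with~$c$ elsewhere. By Lemma~\ref{lem:split}\ref{S2}, we can fix an unimprovable $d_0$-packing~$y^0$ of~$\fM$. We call the model $(\fM,d,y^0)$ the \emph{expansion} of~$\fA$ for this choice. Sending each choice to the profile of its expansion defines a map~$f_\fA$ as in Lemma~\ref{lem:fixedpoint}.

That lemma assigns to every $\fA\in\mathcal{T}$ a profile~$\lambda_\fA$ such that the expansion of~$\fA$ for the profiles assigned to its children has profile~$\lambda_\fA$. From now on, the representative and the expansion of a part refer to this assignment. So for each part these two models have the same profile.

We expand the parts in~$\mathcal{T}$ one at a time, in a finite or infinite sequence in which each part comes after its parent. After~$n$ steps, call a part \emph{active} if it has not been expanded and it is the root or its parent has been expanded. The active parts are pairwise disjoint. Let~$\fB_n$ be the union of the cores of the expanded parts and the classes of the representatives of the active parts. Let~$c_n$ agree with the capacity of the representative of an active part on the edges private to that part, and with~$c$ elsewhere.

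The class~$\fB_0$ is finite, so it has an unimprovable $c_0$-packing~$y_0$. In step $n+1$, the representative of one active part~$\fA$ is replaced by its expansion. No edge of~$I(\fA)$ is private to an active part, so $c_n$ and~$c_{n+1}$ agree with~$c$ on~$I(\fA)$. They differ only on edges private to~$\fA$. Lemma~\ref{lem:replace} therefore gives an unimprovable $c_{n+1}$-packing~$y_{n+1}$ of~$\fB_{n+1}$ that agrees with~$y_n$ outside~$\fA$.

If~$\mathcal{T}$ is finite, the last of these packings is the one we want. Otherwise, note that the values on a core never change once its part has been expanded. So the~$y_n$ converge pointwise to a map $y\colon\fB\to\N$.

\begin{claim}\label{cl:load}
For every edge $e\in\bigcup\fB$ and all large~$n$ we have $c_n(e)=c(e)$ and $\ell_{y_n}(e)=\ell_y(e)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:load}]
The parts in~$\mathcal{T}$ to which~$e$ is private form a path starting at the root. This path is finite, because some dicut containing~$e$ lies in a core. Let~$\fA$ be its last node. Once~$\fA$ has been expanded, $e$ is private to no active part, so $c_n(e)=c(e)$.

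If a child of~$\fA$ has a member containing~$e$, then~$e$ lies in the interface of that child. By Lemma~\ref{lem:split}\ref{S1}, every dicut containing~$e$ thus lies in the core of~$\fA$ or in the core of a child of~$\fA$.

Directly after the expansion of~$\fA$, at most~$c(e)$ of its children contribute to the load on~$e$. The values on a child do not change until that child is expanded. So once these finitely many children have been expanded, all load on~$e$ comes from cores of expanded parts, at that time and at all later times. From then on, $\ell_{y_n}(e)\le\ell_y(e)$ and the loads $\ell_{y_n}(e)$ are non-decreasing. They are bounded by~$c(e)$, and every dicut eventually takes its final value. Hence they are eventually equal to~$\ell_y(e)$.
\end{proof}

By Claim~\ref{cl:load}, the map~$y$ is a $c$-packing of~$\fB$. Suppose that $y+\Delta$ is an improvement of it. For large~$n$, the finitely many dicuts in the support of~$\Delta$ lie in~$\fB_n$ and have the same values under~$y_n$ as under~$y$. Moreover, Claim~\ref{cl:load} applies to all of their finitely many edges. Then $y_n+\Delta$ is an improvement of~$y_n$, a contradiction.
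\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Join two members of~$\fB$ if they share an edge. By Lemma~\ref{lem:countable}, the components of the resulting graph are countable. By Theorem~\ref{thm:countable}, each component has an unimprovable $c$-packing. Dicuts from different components are disjoint, so these packings combine to an unimprovable $c$-packing of~$\fB$. Lemma~\ref{lem:duality} completes the proof.
\end{proof}

\section{Routes in trees and infinite dicuts}\label{sec:trees}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
We first add some auxiliary routes to~$\mathcal{P}$. These are the single edges of~$T$ and, for each double ray in~$\mathcal{P}$, the two rays into which one of its vertices divides it. Each auxiliary route~$Q$ is contained in some original route~$P$, and we give it capacity $c(P)+1$. Every edge of~$T$ still lies on only finitely many routes.

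Each route runs from an initial point to a terminal point, which are vertices or ends of~$T$. Let~$D$ be the digraph on all these points that has, for each route~$P$, an edge~$e_P$ of capacity~$c(P)$ from its initial point to its terminal point. Because of the auxiliary routes, $D$ is weakly connected.

For $t\in E(T)$, let~$U_t$ be the set of points of~$D$ that belong to the component of $T-t$ containing the head of~$t$. An edge~$e_P$ has exactly one end in~$U_t$ if and only if~$t$ lies on~$P$, and then that end is its head. So~$U_t$ is the in-shore of the finite dicut $B_t:=\{e_P : t\in E(P)\}$. These dicuts are distinct and nested.

Let~$F$ and~$y$ be given by Theorem~\ref{thm:cap} for this class. If an auxiliary route~$Q$ is contained in the original route~$P$ used to define its capacity, then $\ell_y(e_Q)\le\ell_y(e_P)\le c(P)<c(Q)$. Hence $e_Q\notin F$. So $\mathcal{Q}:=\{P : e_P\in F\}$ consists of original routes, and~$\mathcal{Q}$ and $t\mapsto y(B_t)$ are as required.
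\end{proof}

Theorem~\ref{thm:main} fails for nested classes of infinite dicuts. This is shown by a digraph that already appears in~\cite{GH} and~\cite{GHS}.

\begin{example}\label{ex:infinite}
Take vertices~$u_i$ and~$v_i$ for $i\in\mathbb{Z}$, and edges $u_iu_{i+1}$, $v_{i+1}v_i$ and~$u_iv_i$. The in-shores of dicuts are the sets $\{v_i : i\le k\}$, the set~$W$ of all~$v_i$, and the sets $W\cup\{u_i : i\ge k\}$. They form a chain, so the class of all dicuts is nested.

Each dicut contains the edges~$u_iv_i$ for all sufficiently small~$i$, so no two dicuts are disjoint. The edge set of an optimal pair would therefore have at most one element. But every finite edge set misses the dicut with in-shore $\{v_i : i\le k\}$ when~$k$ is small enough.
\end{example}

The theorem of Gollin, Heuer and Stavropoulos on nested classes does not require the digraph to be weakly connected. In that setting a class is called nested if its members can be represented by pairwise nested bipartitions of the vertex set. Lemma~\ref{lem:countable} then fails, which leads to the following question.

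\begin{question}
Does Theorem~\ref{thm:main} hold for digraphs that are not weakly connected?
\end{question}

\end{document}
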